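\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof for point-interacting bosons]{A short proof of the energy asymptotics for point-interacting bosons in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Seiringer recently showed that the binding energy of $N$ point-interacting bosons in two dimensions grows like $e^{8\pi N/a_*+o(N)}$, where $a_*$ is the sharp Ladyzhenskaya--Gagliardo--Nirenberg constant. We give a short and elementary proof. It uses the Cauchy--Schwarz inequality and permutation symmetry in place of localization and de Finetti theorems, and it yields an explicit remainder in the lower bound on the energy.
\end{abstract}


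\maketitle

\section{Introduction and Main Result}

\subsection{Introduction}
Bosons in the plane that attract each other with a force of zero range form bound states whose energy is determined by that of a single pair. The mathematical model for this system is the TMS Hamiltonian \cite{tms,DA}. Its construction in \cite{DA,DR} comes with a lower bound of the form $-e^{CN^2}$ for $N$ particles. Rajeev \cite{R} and Hammer and Son \cite{HS} argued from mean-field theory that the true exponent is linear in $N$. The slope is determined by the largest constant $a_*\approx 11.70$ (see \cite{W}) for which the Ladyzhenskaya--Gagliardo--Nirenberg inequality
\begin{equation}\label{LGN}
\|u\|_4^4\leq \frac2{a_*}\,\|u\|_2^2\,\|\nabla u\|_2^2
\end{equation}
holds on $H^1(\R^2)$. Recently, Li and Wang \cite{LW} placed the ground state energy between $-e^{CN\ln N}$ and $-e^{C'N}$, and Frank and Seiringer \cite{FS} proved the prediction, including the value of the slope.

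The difficult half of \cite{FS} is the lower bound. It rests on a stability theorem of Junge and Visconti \cite{JV} for attractive potentials of almost exponentially short range, and through it on the information-theoretic quantum de Finetti theorem \cite{BH,LS}. Two localization arguments, one in energy and one in space, are needed to make the stability theorem applicable. In this paper we give a proof that needs none of these ingredients.

\subsection{Asymptotics of the ground state energy}
We write $\mathfrak e_N$ for the bottom of the spectrum of the $N$-boson TMS Hamiltonian, which is defined in Section~\ref{sec:tms}. The quotient $\mathfrak e_N/\mathfrak e_2$ does not depend on the strength of the interaction.

\begin{theorem}\label{thm:main}
With $a_*$ the sharp constant in \eqref{LGN},
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\ln\frac{\mathfrak e_N}{\mathfrak e_2}=\frac{8\pi}{a_*}\,.
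\end{equation}
Moreover, $\ln(\mathfrak e_N/\mathfrak e_2)\leq 8\pi N/a_*+O(N^{5/6})$ as $N\to\infty$.
\end{theorem}

The limit \eqref{eq:main} is \cite[Thm.~1]{FS}, and the remainder estimate is a by-product of our argument. We bound the energy from above in Section~\ref{ub} and from below in Section~\ref{lb}. The only results taken from the literature are the inequality \eqref{LGN} and the construction of the Hamiltonian.

Let us explain the idea of the lower bound. If a contact interaction is cut off at momentum $\kappa$, an elementary argument bounds it by the kinetic energy per particle, with the sharp constant and with an error of order $\kappa^2/N$ (Lemma~\ref{lem:mf}). This is useful only when $\kappa^2$ is much smaller than the total kinetic energy. In \cite{FS}, $\kappa^2$ is larger than the total kinetic energy, and a far stronger estimate is required. We instead set aside $k$ of the particles, with $k\ll N$, and \emph{let $\kappa$ be the largest of their momenta}. For the remaining particles $\kappa$ is just a number, and it adjusts itself to the scale of the state, so no localization is needed. By symmetry, $\kappa^2$ is on average at most a fraction $k/(N-2)$ of the kinetic energy. Again by symmetry, the momentum of any other given particle exceeds $\kappa$ with probability at most $1/(k+1)$. This allows us to discard the momenta above the cutoff by a Schur test (Lemma~\ref{lem:schur}).

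This choice of cutoff is the new point, and the other ingredients have precedents. We work in the charge formulation of \cite{DA}, as set up in \cite{FS}, and use the product trial state of \cite{R,FS}; see also \cite{LW}. Lemma~\ref{lem:schur} is a bilinear version of the argument in \cite[Sec.~4.1]{FS}. The Cauchy--Schwarz inequality in the two pair momenta and the comparison with a bounded potential in our Step~4 also have counterparts in \cite[Secs.~4.3--4.4]{FS}. Lemma~\ref{lem:mf} is a variant of L\'evy-Leblond's device \cite{LL} of treating some of the particles as classical sources, as used by Lieb and Yau \cite{LY} and, for general mean-field Bose gases, by Lewin \cite[Sec.~3]{L}.

\section{TMS Hamiltonian}\label{sec:tms}

In this section we define the model and restate Theorem~\ref{thm:main} in terms of charges. The Fourier transform is normalized to be unitary, and we put $n=N-2$. Given $\vec p=(p_1,\dots,p_N)\in\R^{2N}$, let $\hat p_{ij}\in\R^{2n}$ be obtained by deleting $p_i$ and $p_j$.

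A \emph{charge} is a function $\xi\in L^2(\R^2)\otimes L^2_{\rm sym}(\R^{2n})$. For $\mu>0$ and $f=\widehat\xi$, let
\begin{equation}\label{def:T}
T_\mu(\xi)=S_0^\mu(f)-2n\,S_1^\mu(f)-\frac{n(n-1)}2\,S_2^\mu(f)\,,
\end{equation}
where terms with a vanishing prefactor are omitted and
\begin{align}
S_0^\mu(f)&=\frac\pi2\int|f(q,\hat p_{12})|^2\ln\left(\tfrac12|q|^2+|\hat p_{12}|^2+\mu\right)dq\,d\hat p_{12}\,,\\
S_1^\mu(f)&=\int\frac{\overline{f(p_1+p_2,\hat p_{12})}\,f(p_1+p_3,\hat p_{13})}{|\vec p|^2+\mu}\,d\vec p\,,\\
S_2^\mu(f)&=\int\frac{\overline{f(p_1+p_2,\hat p_{12})}\,f(p_3+p_4,\hat p_{34})}{|\vec p|^2+\mu}\,d\vec p\,.
\end{align}
The forms $S_1^\mu$ and $S_2^\mu$ are bounded, and $\dom T_\mu$ consists of the charges with $S_0^\mu(f)<\infty$. A charge generates a function $G_\mu\xi\in L^2_{\rm sym}(\R^{2N})$ by
\[
\widehat{G_\mu\xi}(\vec p)=(|\vec p|^2+\mu)^{-1}\sum_{i<j}f(p_i+p_j,\hat p_{ij})\,.
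\]
For $\alpha\in\R$ and $\Psi=\varphi+G_\mu\xi$ with $\varphi\in H^1_{\rm sym}(\R^{2N})$ and $\xi\in\dom T_\mu$, one sets
\begin{equation}\label{def:E}
\mathcal E^\alpha(\Psi)=\|\nabla\varphi\|_2^2+\mu\|\varphi\|_2^2-\mu\|\Psi\|_2^2+\binom N2\left(T_\mu(\xi)+\alpha\|\xi\|_2^2\right).
\end{equation}
The decomposition of $\Psi$ is unique, neither $\mathcal E^\alpha$ nor its domain depends on $\mu$, and $\mathcal E^\alpha$ is closed and bounded below \cite{DA}. The associated operator is the TMS Hamiltonian, so $\mathfrak e_N$ is the infimum of $\mathcal E^\alpha(\Psi)$ over normalized $\Psi$.

Let $t_N$ be the infimum of $T_1$ over normalized charges. Dilating all momenta by $\sqrt\mu$ shows that the corresponding infimum of $T_\mu$ is $t_N+\frac\pi2\ln\mu$. If this number is at least $-\alpha$, then \eqref{def:E} gives $\mathfrak e_N\geq-\mu$. If it is less than $-\alpha$, then $\Psi=G_\mu\xi$ with an almost minimizing $\xi$ gives $\mathfrak e_N<-\mu$. Hence $\mathfrak e_N=-\exp(-\frac2\pi(\alpha+t_N))$. Since $t_2=0$, we obtain
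\begin{equation}
\ln\frac{\mathfrak e_N}{\mathfrak e_2}=-\frac2\pi\,t_N\,.
\end{equation}
Theorem~\ref{thm:main} therefore follows from the two bounds
\begin{equation}\label{goal}
\limsup_{N\to\infty}\frac{t_N}N\leq-\frac{4\pi^2}{a_*}
\qquad\text{and}\qquad
t_N\geq-\frac{4\pi^2}{a_*}N-O(N^{5/6})\,.
\end{equation}

From now on $N$ is large, $\mu=1$, and we write $S_j$ for $S_j^1$. Passing from $f$ to $|f|$ preserves the norm and $S_0$, and does not decrease $S_1$ or $S_2$. We may thus restrict ourselves to $f\geq0$.

\section{Upper bound}\label{ub}

Let $u\in L^2(\R^2)$ be normalized, with $\widehat u$ non-negative and supported in a ball $\{|p|\leq R\}$. The function $b=\widehat u*\widehat u$ satisfies $\|b\|_2^2=4\pi^2\|u\|_4^4$. We take
\begin{equation}
f(q,p_3,\dots,p_N)=\frac{b(q)}{\|b\|_2}\prod_{j=3}^N\widehat u(p_j)\,.
\end{equation}
Then $\|f\|_2=1$, $S_0(f)\leq\frac\pi2\ln(NR^2+1)$ and $S_1(f)\geq0$. In the denominator of $S_2(f)$ we bound $|p_1|,\dots,|p_4|$ by $R$. We then apply Jensen's inequality to the probability density $\prod_{j\geq5}\widehat u(p_j)^2$. Since $\int b(p_1+p_2)\widehat u(p_1)\widehat u(p_2)\,dp_1dp_2=\|b\|_2^2$, the result is
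\begin{equation}
S_2(f)\geq\frac{4\pi^2\|u\|_4^4}{(N-4)\|\nabla u\|_2^2+4R^2+1}\,.
\end{equation}
Inserting these bounds in \eqref{def:T}, we find
\begin{equation}
\limsup_{N\to\infty}\frac{t_N}N\leq-2\pi^2\,\frac{\|u\|_4^4}{\|u\|_2^2\,\|\nabla u\|_2^2}\,.
\end{equation}
The supremum of the last quotient over our class of $u$ is $2/a_*$. Indeed, for any $u\in H^1(\R^2)$, replacing $\widehat u$ by $|\widehat u|$ leaves the denominator unchanged and does not decrease $\|\widehat u*\widehat u\|_2$, and the truncations to $\{|p|\leq R\}$ converge in $H^1$, hence in $L^4$, as $R\to\infty$. This proves the first bound in \eqref{goal}.

\section{Lower bound}\label{lb}

Throughout this section, $f\geq0$ is the Fourier transform of a normalized charge. We have $S_0(f)\geq0$, so our task is to bound $S_1(f)$ and $S_2(f)$ from above. We shall use several times that, for $g\in L^2_{\rm sym}(\R^{2m})$ and $1\leq j\leq m$,
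\begin{equation}\label{sym}
\int\frac{|p_j|^2}{|p_1|^2+\dots+|p_m|^2}\,|g|^2\,dp_1\cdots dp_m=\frac1m\,\|g\|_2^2\,.
\end{equation}

\subsection{Step 1. Bound on $S_1$}
The following Schur test will control both $S_1$ and the high momentum part of $S_2$. Let $c=\int_{\R^2}|z|^{-3/2}(1+|z|^2)^{-1}dz<\infty$.

\begin{lemma}\label{lem:schur}
For $m\geq2$ and non-negative $g,h\in L^2_{\rm sym}(\R^{2m})$,
\begin{equation}
\int\frac{g(x,r)\,h(y,r)}{|x|^2+|y|^2+|r|^2}\,dx\,dy\,dr\leq c\,m^{-3/4}\,\|g\|_2\,\|h\|_2\,,
\end{equation}
where $x,y\in\R^2$ and $r\in\R^{2(m-1)}$.
\end{lemma}

\begin{proof}
Multiply $g$ by $(|x|/|y|)^{3/4}$ and $h$ by the inverse of this factor. By Cauchy--Schwarz, the integral is at most $\sqrt{J(g)J(h)}$, where
\[
J(g)=\int\frac{(|x|/|y|)^{3/2}\,g(x,r)^2}{|x|^2+|y|^2+|r|^2}\,dx\,dy\,dr
=c\int\left(\frac{|x|^2}{|x|^2+|r|^2}\right)^{3/4}g(x,r)^2\,dx\,dr\,.
\]
Here we substituted $y=(|x|^2+|r|^2)^{1/2}z$. H\"older's inequality and \eqref{sym} give $J(g)\leq c\,m^{-3/4}\|g\|_2^2$, and likewise for $h$.
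\end{proof}

In $S_1(f)$ we drop $|p_1|^2+1$ from the denominator and apply Cauchy--Schwarz in $p_1$. What remains is the integral in Lemma~\ref{lem:schur} with $m=n$ and $g=h=(\int f(q,\cdot)^2dq)^{1/2}$. Hence
\begin{equation}\label{S1}
S_1(f)\leq c\,n^{-3/4}\,.
\end{equation}

\subsection{Step 2. Choice of the cutoff}
Let $n=m+k$ with $m\geq3$ and $k\geq1$. We write $(p_5,\dots,p_N)=(r,s)$ with $r\in\R^{2(m-2)}$ and $s=(s_1,\dots,s_k)\in\R^{2k}$, and define
\begin{equation}
\kappa(s)=\max_{1\leq j\leq k}|s_j|\,.
\end{equation}
The probability density $f^2=f(q,p_3,p_4,r,s)^2$ satisfies
\begin{equation}\label{cutoff}
\int_{|p_3|>\kappa(s)}f^2\leq\frac1{k+1}
\qquad\text{and}\qquad
\int\frac{\kappa(s)^2}{|\hat p_{12}|^2}\,f^2\leq\frac kn\,.
\end{equation}
For the first bound, note that each of the $k+1$ vectors $p_3,s_1,\dots,s_k$ has the same probability of being strictly longer than the other $k$, and that these events are disjoint. The second bound follows from $\kappa(s)^2\leq\sum_j|s_j|^2$ and \eqref{sym}.

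In this notation,
\begin{equation}\label{S2}
S_2(f)=\int\frac{f(p_1+p_2,p_3,p_4,r,s)\,f(p_3+p_4,p_1,p_2,r,s)}{|\vec p|^2+1}\,d\vec p\,.
\end{equation}
Let $S_2^<$ be the part of this integral where both $|p_1|\leq\kappa(s)$ and $|p_3|\leq\kappa(s)$, and let $S_2^>$ be the part where $|p_3|>\kappa(s)$. The integrand is non-negative and invariant under the exchange of $(p_1,p_2)$ with $(p_3,p_4)$, so
\begin{equation}\label{split}
S_2(f)\leq S_2^<+2S_2^>\,.
\end{equation}

\subsection{Step 3. High momenta}
Define $g,h\geq0$ on $\R^{2(m-1)}$ by
\begin{align*}
g(x,r)^2&=\int_{|p|>\kappa(s)}f(q,p,x,r,s)^2\,dq\,dp\,ds\,,\\
h(x,r)^2&=\int f(q,p,x,r,s)^2\,dq\,dp\,ds\,.
\end{align*}
Since the cutoff does not involve $(x,r)$, both functions are symmetric in their $m-1$ variables. Moreover, $\|h\|_2=1$, and $\|g\|_2\leq k^{-1/2}$ by \eqref{cutoff}. In $S_2^>$ we keep only $|p_4|^2+|p_2|^2+|r|^2$ in the denominator and apply Cauchy--Schwarz in $(p_1,p_3,s)$. Together with Lemma~\ref{lem:schur}, this yields
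\begin{equation}\label{high}
S_2^>\leq\int\frac{g(p_4,r)\,h(p_2,r)}{|p_4|^2+|p_2|^2+|r|^2}\,dp_4\,dp_2\,dr\leq\frac c{(m-1)^{3/4}\,k^{1/2}}\,.
\end{equation}

\subsection{Step 4. Low momenta}
The constant $a_*$ enters through the following many-body version of \eqref{LGN}.

\begin{lemma}\label{lem:mf}
Let $m\geq3$ and $\kappa>0$. If $\psi\in H^1_{\rm sym}(\R^{2m})$ and $\widehat\psi\geq0$, then
\begin{equation}\label{eq:mf}
\int\left(\int_{|p|\leq\kappa}\widehat\psi(p,Q-p,r)\,dp\right)^2dQ\,dr
\leq\frac{8\pi^2}{a_*}\,\|\nabla_1\psi\|_2^2+\frac{4\pi\kappa^2}m\,\|\psi\|_2^2\,,
\end{equation}
where $p,Q\in\R^2$ and $r\in\R^{2(m-2)}$.
\end{lemma}

\begin{proof}
Let $w(x)=(2\pi)^{-2}\int_{|p|\leq2\kappa}e^{ip\cdot x}\,dp$. This function is real, even, bounded and square integrable, and it satisfies $w*w=w$ and $w(0)=\kappa^2/\pi$. Put $I=\int w(x_1-x_2)|\psi|^2$. By Plancherel's theorem,
\[
4\pi^2I=\int_{|p-p'|\leq2\kappa}\widehat\psi(p,Q-p,r)\,\widehat\psi(p',Q-p',r)\,dp\,dp'\,dQ\,dr\,.
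\]
As $\widehat\psi\geq0$, the left side of \eqref{eq:mf} is at most $4\pi^2I$.

For real $V\in L^2(\R^2)$ and $u\in H^1(\R^2)$, inequality \eqref{LGN} implies
\begin{equation}\label{onebody}
2\int V|u|^2\leq2\,\|V\|_2\,\|u\|_4^2\leq\frac2{a_*}\,\|\nabla u\|_2^2+\|V\|_2^2\,\|u\|_2^2\,.
\end{equation}
We fix $x_2,\dots,x_m$ and choose $u=\psi(\cdot,x_2,\dots,x_m)$ and $V=\frac1{m-1}\sum_{j=2}^mw(\cdot-x_j)$. Because $w*w=w$,
\[
\|V\|_2^2=\frac1{(m-1)^2}\sum_{i,j=2}^mw(x_i-x_j)\,.
\]
Integrating \eqref{onebody} over $x_2,\dots,x_m$ and using the symmetry of $\psi$, we obtain
\[
2I\leq\frac2{a_*}\,\|\nabla_1\psi\|_2^2+\frac{m-2}{m-1}\,I+\frac{\kappa^2}{\pi(m-1)}\,\|\psi\|_2^2\,.
\]
Solving for $I$ gives $I\leq\frac2{a_*}\|\nabla_1\psi\|_2^2+\frac{\kappa^2}{\pi m}\|\psi\|_2^2$, and \eqref{eq:mf} follows.
\end{proof}

Set $F(q,\hat p_{12})=(|\hat p_{12}|^2+1)^{-1/2}f(q,\hat p_{12})$ and
\[
A(P,Q,r,s)=\int_{|p|\leq\kappa(s)}F(P,p,Q-p,r,s)\,dp\,.
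\]
The denominator in \eqref{S2} is at least $(|\hat p_{12}|^2+1)^{1/2}(|\hat p_{34}|^2+1)^{1/2}$. We replace the variables $p_2$ and $p_4$ by $P=p_1+p_2$ and $Q=p_3+p_4$, and use Cauchy--Schwarz, to get
\begin{equation}
S_2^<\leq\int A(P,Q,r,s)\,A(Q,P,r,s)\,dP\,dQ\,dr\,ds\leq\|A\|_2^2\,.
\end{equation}
For almost every $(P,s)$, the function $F(P,\cdot,s)\geq0$ is the Fourier transform of an element of $H^1_{\rm sym}(\R^{2m})$. We apply Lemma~\ref{lem:mf} to it with $\kappa=\kappa(s)$ and integrate over $P$ and $s$. In view of \eqref{sym} and \eqref{cutoff}, this gives
\begin{align}\nonumber
S_2^<&\leq\int\left(\frac{8\pi^2}{a_*}\,|p_3|^2+\frac{4\pi}m\,\kappa(s)^2\right)\frac{f(P,\hat p_{12})^2}{|\hat p_{12}|^2+1}\,dP\,d\hat p_{12}\\
&\leq\frac1n\left(\frac{8\pi^2}{a_*}+\frac{4\pi k}m\right).\label{low}
\end{align}

\subsection{Step 5. Conclusion}
We insert \eqref{S1}, \eqref{split}, \eqref{high} and \eqref{low} into \eqref{def:T} and take the infimum over $f$. The result is
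\begin{equation}
t_N\geq-\frac{4\pi^2}{a_*}\,n-\frac{2\pi nk}m-\frac{c\,n^2}{(m-1)^{3/4}\,k^{1/2}}-2c\,n^{1/4}\,.
\end{equation}
With $k=\lfloor n^{5/6}\rfloor$ and $m=n-k$, each of the last three terms is $O(N^{5/6})$. This is the second bound in \eqref{goal}, and Theorem~\ref{thm:main} is proved. \qed

\subsection*{AI declaration}
This manuscript, including its proofs, was written by the AI system Claude.

\end{document}
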